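\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\begin{document}

\title[The volume bound for foliated surfaces]{A short proof of the volume bound for foliated surfaces with positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

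\begin{abstract}
Guo, Hu and L\"u showed that a complex foliated surface of general type with positive geometric genus has volume at least $1/6$. We give a short proof by counting tangencies on the nef model, and show that a foliation on $\PP(1,2,3)$ attains the bound.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All varieties are defined over $\CC$. The aim of this note is to simplify the proof of the sharp lower bound for the volume of a foliation of general type that has a non-zero canonical section.

Let $\F$ be a foliation on a projective surface, and let $(S,\G)$ be a smooth birational model on which the foliation has reduced singularities. The numbers
\[
 p_g(\F)=h^0(S,K_{\G}),\qquad
 \vol(\F)=\limsup_{m\to\infty}\frac{h^0(S,mK_{\G})}{m^2/2}
\]
are the same for all such models \cite{Bru04,LT24}. They are called the geometric genus and the volume, and general type means that the volume is positive.

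Hacon--Langer \cite{HL21} asked whether positive volumes are bounded away from zero. L\"u--Tan \cite{LT24} obtained $\vol(\F)\ge1/2$ for foliations of general type with $p_g(\F)\ge2$, and L\"u--Zhang \cite{LZ26} obtained $\vol(\F)\ge1/15$ for those induced by hyperelliptic fibrations. Our subject is the following result of Guo--Hu--L\"u.

\begin{theorem}[{\cite[Theorem~1.1]{GHL26}}]\label{thm:main}
If $\F$ is a foliation of general type on a smooth projective surface and $p_g(\F)>0$, then
\[
 \vol(\F)\ge\frac16.
\]
\end{theorem}

The constant cannot be improved. This is shown in \cite[Section~7]{GHL26} by reducing the singularities of certain plane foliations; Example~\ref{ex:sharp} gives a quicker verification.

As in \cite{GHL26}, we compute the volume along an effective canonical divisor, using the index formula on its invariant components and the tangency formula on the others. We do this on McQuillan's nef model, in the orbifold setting of Brunella \cite{Bru03}, who analyses a pluricanonical divisor there in the case of numerical dimension one \cite[\S6]{Bru03}. Write the divisor as $H+V$, where $V$ is its invariant part, and put $B=H_{\rm red}$. The main idea is to differentiate an equation of the \emph{reduced} curve $B$ along the leaves, and to intersect the result with the \emph{whole} divisor $H$. This attaches an integer $\tau_p\ge0$ to each point $p\in B$, and
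\[
 2\vol(\F)\ge V\cdot B+\sum_{p\in B}\frac{\tau_p}{n_p},
\]
where $n_p$ is the order of the local group at $p$. Away from $V$, a power series computation shows that $\tau_p=0$ or $n_p\le2\tau_p+1$, so each non-zero term of the sum is at least $1/3$. If the volume is less than $1/6$, we shall see that $V$ is disjoint from $B$ and that the sum is non-zero, which is absurd.

The proof in \cite{GHL26} stays on a smooth surface. It inverts the intersection matrices of the chains in the negative part of $K_{\F}$, estimates their contributions according to where and how often the other components meet them, and uses McQuillan's classification of the curves orthogonal to the nef part. None of these steps is needed here. We also do without the bound for arbitrary invariant curves in \cite[Proposition~1.2]{GHL26}, which extends work of Pereira--Svaldi \cite{PS19}, because components of a canonical divisor are easier to handle. Two arithmetic ingredients of \cite{GHL26} do remain: our Lemma~\ref{lem:leaf} and divisibility \eqref{eq:divisibility} are the orbifold forms of the integrality conditions in \cite[Lemmas~3.1 and~4.2]{GHL26}. Both are proved below, and no result of that paper is assumed.

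Section~\ref{sec:prelim} collects the standard facts about nef models. Invariant components are treated in Section~\ref{sec:invariant}, Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} contains the example.

\section{Preliminaries}\label{sec:prelim}

Take a relatively minimal model $(S,\G)$ of a foliation of general type, with Zariski decomposition $K_{\G}=P+N$. We use McQuillan's description of $N$ \cite{McQ08} in the following form; see \cite[\S1 and \S4, Corollary~1]{Bru03} or \cite[\S2.4]{PS19}.

\begin{theorem}[McQuillan]\label{thm:nef}
There is a birational morphism $\pi:S\to X$ onto a normal projective surface which contracts exactly $\Supp(N)$. The induced foliation $\F$ is reduced on the smooth locus of $X$. Near a singular point, $(X,\F)$ is the quotient of $(\CC^2,0)$, foliated by $\partial/\partial x$, by the cyclic group generated by
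\begin{equation}\label{eq:action}
 (x,y)\longmapsto(\zeta x,\zeta^qy),\qquad
 \zeta=e^{2\pi i/n},\quad\gcd(q,n)=1.
\end{equation}
\end{theorem}

The pair $(X,\F)$ is the \emph{nef model}. Put $K=K_{\F}=\pi_*K_{\G}$. Since $\pi_*P=K$ and $P$ is orthogonal to the contracted curves, we have $\pi^*K=P$. Hence $K$ is nef and
\[
 \vol(\F)=P^2=K^2.
\]

We call $n_p=n$ the \emph{order} of the singular point $p$, and the cover $(\CC^2,0)$ its \emph{chart}. At a smooth point we put $n_p=1$ and take any coordinate neighbourhood as the chart. Local equations of divisors, and a local generator $v$ of $\F$, are always taken in the chart. The set $\Sing(\F)$ of points where $v$ vanishes is therefore disjoint from $\Sing(X)$. An invariant curve through a singular point of $X$ is given there by $y=0$, so distinct irreducible invariant curves can meet only in $\Sing(\F)$.

For germs $g,g'$ in the chart at $p$, write $I_p(g,g')=\dim_{\CC}\CC\{x,y\}/(g,g')$. If effective divisors $C,C'$ have no common component and have local equations $g,g'$, then
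\begin{equation}\label{eq:intersection}
 C\cdot C'=\sum_p\frac{I_p(g,g')}{n_p}.
\end{equation}

We need the three basic formulas of \cite[\S2]{Bru03}.
\begin{enumerate}
\item (Tangency formula.) A non-invariant irreducible curve $C$ with local equations $g$ satisfies
\begin{equation}\label{eq:tangency}
 (K+C)\cdot C=\sum_{p\in C}\frac{I_p(g,v(g))}{n_p}.
\end{equation}
\item (Index formula.) An invariant irreducible curve $A$ of arithmetic genus $p_a(A)$ satisfies
\begin{equation}\label{eq:index}
 K\cdot A=2p_a(A)-2+Z(\F,A)+\sum_{p\in A}\Bigl(1-\frac1{n_p}\Bigr).
\end{equation}
As $\F$ is reduced, $Z(\F,A)$ is a non-negative integer. It is positive if $A$ is smooth and meets $\Sing(\F)$.
\item (Camacho--Sad formula, special case.) An invariant curve $A$ disjoint from $\Sing(\F)$ satisfies $A^2=0$.
\end{enumerate}

\section{Intersections with invariant curves}\label{sec:invariant}

In this section and the next, $(X,\F)$ is the nef model of a foliation of general type with $p_g(\F)>0$. A non-zero section of $K_{\G}$ gives a section $s$ of the reflexive sheaf $\OO_X(K)$. Its divisor is an effective integral Weil divisor, which we write as
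\[
 H+V\sim K,
\]
where all components of $V$ are invariant and no component of $H$ is. Put $B=H_{\rm red}$. Either of $H$ and $V$ may be zero.

\begin{lemma}\label{lem:leaf}
Let $A\simeq\PP^1$ be an invariant curve disjoint from $\Sing(\F)$. The order of any point of $A$ divides the least common multiple of the orders of the other points of $A$.
\end{lemma}

\begin{proof}
The linear holonomy of the leaf $A\setminus\Sing(X)$ is a homomorphism from its first homology group to $\CC^*$. By \eqref{eq:action}, it sends a small loop around $p$ to a root of unity of order exactly $n_p$. The loops around the punctures have sum zero in homology, so each of these roots of unity is the inverse of the product of the others.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $A$ be a component of $V$ with $K\cdot A<1/6$. Then $K\cdot A=0$, and $n_p\le2$ for every $p\in A\cap B$.
\end{proposition}

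\begin{proof}
Put $e=2p_a(A)+Z(\F,A)$, and suppose first that $e\ge1$. By \eqref{eq:index} and nefness,
\[
 (e-1)+\sum_{p\in A}\Bigl(1-\frac1{n_p}\Bigr)=1+K\cdot A\in\Bigl[1,\frac76\Bigr).
\]
The left side is a sum of numbers from $\{\frac12,\frac23,\frac34,\dots\}\cup\{1\}$. The only such sums in this interval are $1$ and $\frac12+\frac12$, and both assertions follow.

Now let $e=0$. Then $A\simeq\PP^1$ is disjoint from $\Sing(\F)$, so $A^2=0$ and $A$ meets no other component of $V$. Hence $K\cdot A=H\cdot A$, and it is enough to show that $A\cap B=\varnothing$. If $p\in A\cap B$, then \eqref{eq:intersection} gives $1/n_p\le K\cdot A<1/6$. Thus $n_p\ge7$ and, by \eqref{eq:index},
\[
 \sum_{p'\in A\setminus\{p\}}\Bigl(1-\frac1{n_{p'}}\Bigr)
 =1+\frac1{n_p}+K\cdot A\in\Bigl(1,\frac43\Bigr).
\]
This sum therefore has exactly two non-zero terms, coming from points of orders $2$ and $b\le5$. By Lemma~\ref{lem:leaf}, $n_p$ divides $\operatorname{lcm}(2,b)$, so $b=5$ and $n_p=10$. But then $K\cdot A=1-\frac12-\frac15-\frac1{10}=\frac15$, a contradiction.
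\end{proof}

\section{Proof of the lower bound}\label{sec:proof}

\subsection{Non-invariant components}

For $p\in B$, let $f$ and $h$ be local equations of $H$ and $B$ respectively, and set
\[
 \tau_p=I_p(f,v(h)).
\]

\begin{lemma}\label{lem:global}
The $\tau_p$ are finite, independent of the choices, and almost all zero. Moreover,
\begin{equation}\label{eq:global}
 K\cdot H+K\cdot B=V\cdot B+\sum_{p\in B}\frac{\tau_p}{n_p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $C$ be a component of $B$ with local equation $g$, and write $h=gg'$. Since $v(h)\equiv g'v(g)\pmod g$, we have
\[
 I_p(g,v(h))=I_p(g,v(g))+I_p(g,g').
\]
This gives the first assertion. By \eqref{eq:tangency} and \eqref{eq:intersection}, it also gives
\[
 \sum_{p\in C}\frac{I_p(g,v(h))}{n_p}=(K+C)\cdot C+(B-C)\cdot C=(K+B)\cdot C.
\]
Adding these equalities with the multiplicities of $H$, we obtain $\sum_p\tau_p/n_p=K\cdot H+B\cdot H$. Finally, $B\cdot H=K\cdot B-V\cdot B$ because $H+V\sim K$.
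\end{proof}

\subsection{The contribution of a point}

\begin{proposition}\label{prop:local}
If $p\in B\setminus\Supp(V)$ and $\tau_p>0$, then $n_p\le2\tau_p+1$. In particular, $\tau_p/n_p\ge1/3$.
\end{proposition}

\begin{proof}
We may assume that $n_p>1$, so that $v=\partial/\partial x$ and $v(h)=h_x$. The section $s$ lifts to the punctured chart and extends over the origin by Hartogs' theorem. The lift is a one-form $f(x,y)\,dx$ along the leaves, and $f$ is an equation of $H$ because $p\notin\Supp(V)$. As $H$ has no invariant component, $d=\ord_xf(x,0)$ is finite. The form $f(x,0)\,dx$ is invariant under $x\mapsto\zeta x$, so its leading term gives
\begin{equation}\label{eq:divisibility}
 n_p\mid d+1.
\end{equation}

Factor $f=g_1\cdots g_k$ into irreducible germs, with repetitions, and put $d_j=\ord_xg_j(x,0)$. Each $g_j$ divides $h$, so $x^{d_j}$ divides $h(x,0)$. Thus $g_j$ and $h_x$ both lie in the ideal $(y,x^{d_j-1})$. They also both vanish at the origin, since $\tau_p>0$. Consequently,
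\[
 I_p(g_j,h_x)\ge d_j-1\qquad\text{and}\qquad I_p(g_j,h_x)\ge1.
\]
Adding the two inequalities and summing over $j$, we get $2\tau_p\ge d$. By \eqref{eq:divisibility}, $n_p\le d+1\le2\tau_p+1\le3\tau_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $0<K^2<1/6$. As $K\sim H+V$ is nef, every component $A$ of $V$ has $K\cdot A\le K^2<1/6$. By Proposition~\ref{prop:invariant}, $K\cdot V=0$, so $K\cdot H=K^2$. Since $0\le B\le H$, it follows from \eqref{eq:global} that
\begin{equation}\label{eq:final}
 0<V\cdot B+\sum_{p\in B}\frac{\tau_p}{n_p}\le2K^2<\frac13.
\end{equation}
A common point of $V$ and $B$ would have order at most two, again by Proposition~\ref{prop:invariant}, and would give $V\cdot B\ge1/2$. Hence $V$ and $B$ are disjoint. Then \eqref{eq:final} yields a point $p\in B\setminus\Supp(V)$ with $0<\tau_p/n_p<1/3$, contrary to Proposition~\ref{prop:local}.
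\end{proof}

\section{An example}\label{sec:example}

We finish by checking that Theorem~\ref{thm:main} is sharp. The vector field below imitates the cyclic one of Jouanolou \cite{Jou79}; see \cite{Liz21} for foliations on weighted projective planes.

\begin{example}\label{ex:sharp}
Let $X=\PP(1,2,3)$, with coordinates $u_i$ of weight $i$. The foliation $\F$ defined by
\[
 W=u_2\frac{\partial}{\partial u_1}+u_3\frac{\partial}{\partial u_2}
   +u_1^4\frac{\partial}{\partial u_3}
\]
has $p_g(\F)=1$ and $\vol(\F)=1/6$.
\end{example}

The derivation $W$ raises weighted degrees by one, so it defines a map $\OO_X(-1)\to T_X$. In the charts, this map vanishes exactly where $W$ is a multiple of the Euler field $\sum_i iu_i\,\partial/\partial u_i$. This happens only at the three smooth points $[1:\lambda:2\lambda^2]$ with $6\lambda^3=1$. Hence $K_{\F}=\OO_X(1)$, and the foliation is regular in the charts at the two singular points of $X$. It therefore has there the local form of Theorem~\ref{thm:nef} \cite[\S1]{Bru03}.

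On $u_1=1$, the foliation is generated by
\[
 (u_3-2u_2^2)\frac{\partial}{\partial u_2}+(1-3u_2u_3)\frac{\partial}{\partial u_3}.
\]
At $(\lambda,2\lambda^2)$ the linear part has trace $-7\lambda$ and determinant $18\lambda^2$. Its eigenvalues $\lambda(-7\pm\sqrt{-23})/2$ have non-real ratio, so $\F$ is reduced. So is the induced foliation $\G$ on the minimal resolution $S$ of $X$ \cite[\S3]{Bru03}.

Every section of $mK_{\F}$ lifts to a section of $mK_{\G}$. Indeed, in the chart at a singular point of order $n$ it has the form
\[
 f\,(dx)^m=x^mf\cdot\Bigl(\frac{d(x^n)}{nx^n}\Bigr)^m,
\]
where $x^mf$ and $x^n$ are invariant under \eqref{eq:action}, hence holomorphic on the resolution. The exceptional curves lie in the zero set of the first integral $y^n$, so they are $\G$-invariant. The logarithmic derivative of $x^n$ along $\G$ therefore has no pole along them, as required. Conversely, sections of $mK_{\G}$ push forward to $X$. Thus $H^0(S,mK_{\G})=H^0(X,\OO_X(m))$ for all $m\ge1$, and
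\[
 p_g(\F)=h^0(X,\OO_X(1))=1,\qquad
 \vol(\F)=\OO_X(1)^2=\frac1{1\cdot2\cdot3}=\frac16.
\]

\end{document}
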